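\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Sym}{\mathfrak{S}}
\DeclareMathOperator{\trees}{trees}

\title{Counting collisions of the stack-sorting map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{stack-sorting, binary trees, Tamari lattice, degree of noninvertibility}

\begin{document}

\begin{abstract}
We attach to each binary tree a polynomial, computed by a bilinear operator, from which one reads the number of preimages of a permutation under West's stack-sorting map. By superposing two forests in one poset, we obtain a functional equation for the pairs of permutations having the same image.

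We deduce that the degree of noninvertibility of the stack-sorting map on $\Sym_n$ is asymptotic to $\frac12\gamma^{n+1}$, for a constant $\gamma$ with $1.9<\gamma<2$. This disproves the conjecture of Defant and Propp that the growth rate lies between $1.68$ and $1.73$.
\end{abstract}

\maketitle

\section{Introduction}

Sorting through a stack goes back to Knuth \cite{Knuth}. West \cite{West} turned it into a map $s$ on words with distinct letters: $s(\emptyset)=\emptyset$, and $s(LmR)=s(L)s(R)m$ when $m$ is the greatest letter. The number $\varphi(\pi):=|s^{-1}(\pi)|$ is the \emph{fertility} of $\pi$. It is a very irregular statistic: it vanishes on most permutations, and it is a Catalan number on the identity.

In this paper, we study its second moment
\begin{equation}
d_n:=\frac1{n!}\sum_{\pi\in\Sym_n}\varphi(\pi)^2 .
\end{equation}
Thus $n!\,d_n$ counts the \emph{collisions} of $s$, that is, the pairs $(\sigma,\sigma')$ with $s(\sigma)=s(\sigma')$. Defant and Propp \cite{DP} call $d_n$ the \emph{degree of noninvertibility} of $s$. They proved that $\gamma:=\lim d_n^{1/n}$ exists and that $1.12462\le\gamma\le4$, and they conjectured that
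\begin{equation}\label{eq:conj}
1.68<\gamma<1.73 .
\end{equation}
Using free cumulants, Defant \cite{Troupes} raised the lower bound to $1.62924$. We know of no better bounds.

Our approach comes from the work of Ch\^atel and Pons \cite{CP} on the Tamari lattice. They encode an interval by superposing two forests in a single poset. They also count the elements below a tree by a polynomial, built recursively on the tree, whose variable records the number of components of a forest. A collision also consists of two forests on a common set, together with a linear extension of their superposition. The polynomials suited to this situation are the following.

\begin{Definition}\label{def:poly}
Let $\Lambda$ be the linear operator on polynomials given by
\[
\Lambda(1)=x,\qquad \Lambda(x)=x^2+2x,\qquad \Lambda(x^p)=x^{p+1}+2x^p+x^{p-1}\quad(p\ge2).
\]
The \emph{fertility polynomial} of a binary tree $T$ with left and right subtrees $T_L$ and $T_R$ is given by
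\[
\FF_\emptyset:=1,\qquad \FF_T:=\Lambda(\FF_{T_L})\,\FF_{T_R}.
\]
\end{Definition}

We write $T(\pi)$ for the binary tree of a word $\pi$: the tree $T(LmR)$ has subtrees $T(L)$ and $T(R)$. We abbreviate $\FF_{T(\pi)}$ to $\FF_\pi$.

\begin{Theorem}\label{thm:fertility}
The fertility of a nonempty permutation $\pi$ is the coefficient of $x$ in $\FF_\pi$.
\end{Theorem}

Fertilities could already be computed with Defant's valid hook configurations or with his decomposition lemma, see \cite{Def3}. Bousquet-M\'elou \cite{BM} had also shown that they depend only on the shape of a canonical tree. The advantage of Definition~\ref{def:poly} is that the recursion can be squared and summed over all permutations. This leads to our main result.

\begin{Theorem}\label{thm:main}
We have $1.9<\gamma<2$, so the conjecture \eqref{eq:conj} is false. Moreover,
\[
d_n=\frac{\gamma^{n+1}}2\left(1+O(n^{-1/2})\right).
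\]
\end{Theorem}

We do not obtain a closed form for $\gamma$. It is characterized in Section~\ref{sec:sing} by an explicit quadratic differential equation.

Section~\ref{sec:forests} describes preimages and collisions in terms of forests. In Section~\ref{sec:poly}, we prove Theorem~\ref{thm:fertility} and derive a differential equation with two catalytic variables. Comparing it with two explicit series gives $1.9<\gamma\le2$. Equations that combine a derivative with one catalytic variable appear in \cite{BM,BCP}. Section~\ref{sec:asympt} is devoted to asymptotics: a change of unknown produces an ordinary differential equation in a Banach space, whose first singularity can be described completely.

\section{Forest posets of the stack-sorting map}\label{sec:forests}

\subsection{The stack-sorting map on binary trees}

A labelled binary tree is \emph{decreasing} if every node has a greater label than its children. The in-order reading is a bijection from decreasing trees labelled by $1,\dots,n$ to $\Sym_n$. It is classical, and immediate from the definition of $s$, that the tree with in-order reading $\sigma$ has postorder reading $s(\sigma)$.

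\begin{Definition}
A \emph{binary forest} $F$ of size $n$ is a sequence of nonempty binary trees with $n$ nodes in total. We write $\trees(F)$ for the number of its trees. Its nodes are numbered $1,\dots,n$ in postorder, one tree after the other, and $i\vartriangleleft_F j$ means that $i$ is a proper descendant of $j$. A word $\pi$ of length $n$ is \emph{compatible} with $F$ if $i\vartriangleleft_Fj$ implies $\pi_i<\pi_j$.
\end{Definition}

With this vocabulary,
\begin{equation}\label{eq:fert}
\varphi(\pi)=\#\{F:\ \trees(F)=1,\ \pi\text{ is compatible with }F\}.
\end{equation}

\subsection{Relation with the Tamari order}

In postorder, the descendants of $j$ form an interval ending at $j-1$. This is the property that characterizes the \emph{initial forests} of \cite{CP}, so $\vartriangleleft_F$ is the initial forest of some binary tree $T_F$. The initial forest of $T(\pi)$ consists of the pairs $i<j$ such that $\pi_j=\max(\pi_i,\dots,\pi_j)$. Hence $\pi$ is compatible with $F$ exactly when this initial forest contains $\vartriangleleft_F$, which means that $T_F\ge T(\pi)$ in the Tamari order.

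A fertility is therefore a weighted count of greater elements in the Tamari lattice. This explains why a polynomial in the style of \cite{CP} should compute it, although the proofs below do not use the order itself.

\subsection{Superposition of two forests}

Let $F$ and $F'$ be binary forests of size $n$. Their \emph{superposition} is the poset $P$ generated by $\vartriangleleft_F$ and $\vartriangleleft_{F'}$. The permutations compatible with both forests are the inverses of the linear extensions of $P$, and we denote their number by $e(P)$. Set
\begin{equation}\label{eq:Phi}
\Phi(z;x,y):=\sum_{n\ge0}\ \sum_{F,F'\text{ of size }n}\frac{e(P)}{n!}\,z^nx^{\trees(F)}y^{\trees(F')} .
\end{equation}
Let $G=\sum_{p,q\ge1}G_{pq}(z)x^py^q$ be the same sum restricted to the pairs for which $P$ is nonempty and connected. It is symmetric in $x$ and $y$ and has nonnegative coefficients.

\begin{Proposition}\label{prop:connected}
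We have $\Phi=1/(1-G)$, and $G_{11}=\sum_{n\ge1}d_nz^n$.
\end{Proposition}

\begin{proof}
Each tree of $F$ or $F'$ occupies an interval of integers, so the components of $P$ are intervals. Every pair of forests is thus a concatenation of connected pairs in a unique way. The weight $e(P)/n!$ is multiplicative over the components, which proves the first claim. Since $G$ is divisible by $xy$, the series $G$ and $\Phi$ have the same coefficient of $xy$. The second claim then follows from \eqref{eq:fert}.
\end{proof}

We put $D:=G_{11}$ and we let $\rho=1/\gamma$ be its radius of convergence. Primes denote derivatives in $z$, and $f\preceq g$ means that $g-f$ has nonnegative coefficients.

\section{Fertility polynomials}\label{sec:poly}

\subsection{Composition of forests}

\begin{Proposition}\label{prop:poly}
We have $\FF_\pi(x)=\sum_F x^{\trees(F)}$, summed over the binary forests with which $\pi$ is compatible.
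\end{Proposition}

\begin{proof}
We use induction on the length, the empty word being clear. Write $\pi=LmR$, with the greatest letter $m$ in position $k$. In a compatible forest, the node $k$ is a root. The nodes after $k$ therefore form an arbitrary forest compatible with $R$. Deleting $k$ from the remaining part leaves a forest compatible with $L$.

Conversely, take a forest compatible with $L$, having $p$ trees. The node $k$ can be appended to it as follows:
\begin{itemize}
\item as an isolated node, which gives $p+1$ trees;
\item if $p\ge1$, with the last tree as its only subtree, on the left or on the right, which gives $p$ trees;
\item if $p\ge2$, with the last two trees as its subtrees, which gives $p-1$ trees.
\end{itemize}
All these choices respect compatibility, and they contribute $\Lambda(x^p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fertility}]
Combine Proposition~\ref{prop:poly} with \eqref{eq:fert}.
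\end{proof}

For example, in size $3$ we find
\begin{gather*}
\FF_{123}=x^3+4x^2+5x,\qquad \FF_{213}=x^3+2x^2+x,\\
\FF_{132}=\FF_{231}=\FF_{312}=x^3+2x^2,\qquad \FF_{321}=x^3 ,
\end{gather*}
so that $3!\,d_3=5^2+1^2=26$.

\subsection{Enumeration of collisions}

We write $\Lambda_x$ and $\Lambda_y$ for $\Lambda$ acting on $x$ and on $y$.

\begin{Theorem}\label{thm:equation}
The series $\Phi$ is determined by $\Phi(0;x,y)=1$ and
\begin{equation}\label{eq:main}
\Phi'=\Phi\cdot\Lambda_x\Lambda_y\Phi .
\end{equation}
\end{Theorem}

\begin{proof}
By Proposition~\ref{prop:poly},
\[
\Phi=\sum_{n\ge0}\frac{z^n}{n!}\sum_{\pi\in\Sym_n}\FF_\pi(x)\FF_\pi(y).
\]
Cut $\pi\in\Sym_{n+1}$ as $LmR$. Once the patterns of $L$ and $R$ are fixed, there are $\binom n{|L|}$ ways to distribute the letters. Definition~\ref{def:poly} then gives \eqref{eq:main}.
\end{proof}

We now translate this equation to $G$. Put
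\[
c(x):=\frac{(1+x)^2}{x},\qquad \Gamma:=c(x)c(y),\qquad A_p:=G_{p1},\qquad A_0:=0,
\]
and
\begin{gather*}
U_k:=A_{k-1}+2A_k+A_{k+1},\qquad V(x):=\sum_{k\ge1}U_kx^k,\\
U:=D+V(x)+V(y).
\end{gather*}
If $f(0)=0$, then $\Lambda f=c(x)f-[x^1]f$. It follows that $\Lambda_x\Lambda_yG=\Gamma G-U$. Since $\Phi$ and $G$ have the same coefficients of $x^1$ and of $y^1$, we also get $\Lambda_x\Lambda_y\Phi=xy+\Gamma(\Phi-1)-U$. Therefore
\begin{equation}\label{eq:Psi}
\Phi\cdot\Lambda_x\Lambda_y\Phi=\Phi^2\,\Psi(G),\qquad \Psi(G):=(1-G)(xy-U)+\Gamma G .
\end{equation}
This computation is valid for any symmetric $G$ divisible by $xy$, with $\Phi=1/(1-G)$.

The series $\Psi(G)=xy+(\Lambda_x\Lambda_yG-xyG)+UG$ is divisible by $xy$. With the convention $G_{0q}=G_{p0}=0$, its coefficients are
\begin{multline}\label{eq:coeff}
\Psi(G)_{pq}=[p=q=1]+\sum_{\substack{0\le i,j\le2\\(i,j)\ne(0,0)}}\binom2i\binom2jG_{p-1+i,\,q-1+j}\\
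+DG_{pq}+\sum_{k=1}^{p-1}U_kG_{p-k,q}+\sum_{k=1}^{q-1}U_kG_{p,q-k},
\end{multline}
where a bracketed condition stands for $1$ if it holds and for $0$ otherwise. As $\Phi'=\Phi^2G'$, Theorem~\ref{thm:equation} becomes
\begin{equation}\label{eq:G}
G'=\Psi(G).
\end{equation}
In particular, $d_n$ can be computed in polynomial time, see Appendix~\ref{app}.

Every term of \eqref{eq:coeff} is nonnegative. Thus $G_{p+1,q}\preceq G_{pq}'$ and $G_{p,q+1}\preceq G_{pq}'$, and all the $G_{pq}$ converge for $|z|<\rho$.

\subsection{Bounding the growth rate}

The operator $\Psi$ almost preserves geometric arrays.

\begin{Lemma}\label{lem:geom}
Let $H_{pq}=a\,u^{p+q-2}$ for $p,q\ge1$, where $u\neq0$. Put
\[
X=\frac{a(1+u)^2}{u^2},\qquad \varepsilon=\frac{2u+u^2-a}{u^2},\qquad \chi=[p\ge2]+[q\ge2].
\]
Then
\[
\Psi(H)_{pq}=[p=q=1]+H_{pq}\left((2+u)^2+a+(p+q-2)X+\chi\varepsilon\right).
\]
\end{Lemma}

\begin{proof}
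Divided by $H_{pq}$, the linear sum in \eqref{eq:coeff} equals
\[
\Big(2+u+\frac{[p\ge2]}u\Big)\Big(2+u+\frac{[q\ge2]}u\Big)-\frac{[p\ge2][q\ge2]}{u^2}=(2+u)^2+\chi\frac{2+u}u .
\]
For the quadratic terms, we have $D=a$ and $U_ku^{-k}=X-[k=1]\,a/u^2$.
\end{proof}

\begin{Proposition}\label{prop:upper}
For all $n\ge1$ we have $d_n\le 2^n-2^{-n}\binom{2n}n$. In particular, $\rho\ge1/2$.
\end{Proposition}

\begin{proof}
Apply Lemma~\ref{lem:geom} to the power series
\[
u=(1-2z)^{-1/2}-1,\qquad a=u(1+u).
\]
Then $u'=(1+u)^3$, and we find
\[
X=\frac{u'}u,\qquad \varepsilon=\frac1u,\qquad \frac{a'}a=(2+u)^2+a+\frac1u .
\]
Hence $H_{pq}'-\Psi(H)_{pq}=(1-\chi)H_{pq}/u-[p=q=1]$. This equals $u$ if $\chi=0$, it vanishes if $\chi=1$, and it equals $-uH_{p-1,q-1}$ if $\chi=2$. In other words,
\[
H'=\Psi(H)+uxy(1-H).
\]
By \eqref{eq:Psi}, the series $\widehat\Phi:=1/(1-H)$ satisfies
\begin{equation}\label{eq:hat}
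\widehat\Phi'=\widehat\Phi\cdot(\Lambda_x\Lambda_y\widehat\Phi+uxy),\qquad \widehat\Phi(0;x,y)=1.
\end{equation}
The series $u$ has nonnegative coefficients and $\Lambda$ preserves nonnegativity. Comparing \eqref{eq:hat} with \eqref{eq:main}, we obtain $\Phi\preceq\widehat\Phi$ by induction on the degree in $z$. The coefficient of $xy$ gives
\[
D\preceq a=(1-2z)^{-1}-(1-2z)^{-1/2}.\qedhere
\]
\end{proof}

\begin{Proposition}\label{prop:lower}
We have $\rho\le z_1:=\frac{\pi}{\sqrt3}-1-\log\frac43=0.52611\ldots$, which is less than $\frac{10}{19}$. In particular, $\gamma>1.9$.
\end{Proposition}

\begin{proof}
For $u\ge0$, put
\[
v=1+u-\frac{u}{3+4u}=\frac{3+6u+4u^2}{3+4u},\qquad a=uv .
\]
Let $u(z)$ be the real solution of $u'=v(1+u)^2$ with $u(0)=0$. With $w=1+u$, it tends to infinity at the time
\[
\int_0^\infty\frac{du}{v(1+u)^2}=\int_1^\infty\Big(-\frac1{w^2}+\frac2w+\frac{8-8w}{4w^2-2w+1}\Big)dw=z_1 .
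\]

Let $H$ be the corresponding geometric array, for $0<z<z_1$. We have $u'/u=X$. Since $1\le v\le1+u$, we also have $a\varepsilon=v(2+u-v)\ge1$. Finally,
\[
\frac{da}{du}=\frac{9+36u+60u^2+32u^3}{(3+4u)^2},
\]
and expanding gives
\[
1+(2+u)^2a+a^2-a'=\frac{u^3(25+66u+44u^2)}{(3+4u)^3}\ge0 .
\]
Therefore
\[
\frac{H_{pq}'}{H_{pq}}\le(2+u)^2+a+(p+q-2)X+\frac1a .
\]
By Lemma~\ref{lem:geom} and $1/a\le\varepsilon$, this implies $H'_{pq}\le\Psi(H)_{pq}$ for all $p,q\geq1$.

Suppose that $\rho>z_1$ and fix $z_2<z_1$. Choose $b>0$ with $b\,u(z_2)<1$, and use the norm $\|Z\|_b=\sum|Z_{pq}|b^{p+q}$ on symmetric arrays. For this norm, $H$ is bounded on $[0,z_2]$, and \eqref{eq:coeff} shows that $\Psi$ is Lipschitz on bounded sets. Let $Y$ be the entrywise minimum of $G$ and $H$. As $\Psi$ is monotone on nonnegative arrays and $G(0)=H(0)=0$, we have entrywise
\[
0\le H(z)-Y(z)\le\int_0^z\big(\Psi(H)-\Psi(Y)\big)\,dt .
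\]
Gr\"onwall's lemma gives $\|H-Y\|_b=0$ on $[0,z_2]$. Hence $D\ge a$ on $[0,z_1)$. But $a$ is unbounded on this interval, which contradicts $\rho>z_1$.
\end{proof}

\section{Asymptotics}\label{sec:asympt}

Throughout this section, $\delta$ stands for $\rho-|z|$. The letter $K$ denotes positive constants independent of $z$, whose value may change from line to line.

\subsection{A change of unknown}

As for a Riccati equation, we exponentiate the unknown series that multiply $G$. Set
\begin{gather*}
\tau:=\exp\Big(-\int_0^zD\Big),\qquad R(x)=\sum_{j\ge0}R_jx^j:=\exp\Big(-\int_0^zV(x)\Big),\\
M:=(1-G)\,\tau R(x)R(y).
\end{gather*}
Then $M(x,0)=\tau R(x)$, $M(0,y)=\tau R(y)$ and $M(0,0)=\tau$. The logarithmic derivative of $\tau R(x)R(y)$ is $-U$. With $\Omega:=\Gamma-xy$, equation \eqref{eq:G} therefore becomes
\begin{equation}\label{eq:M1}
M'=\Omega M-\Gamma\,\tau R(x)R(y).
\end{equation}
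Equivalently, $M$ is the formal solution, with initial value $1$, of
\begin{equation}\label{eq:M2}
M'=\frac{Q(M)}{M(0,0)},
\end{equation}
where
\[
Q(M):=\Gamma\big(M(0,0)M-M(x,0)M(0,y)\big)-xy\,M(0,0)M .
\]

Let $\WW$ be the Banach algebra of Laurent series in $x,y$ with absolutely summable coefficients, with norm $\|\cdot\|$. Let $\WW_+$ be its subalgebra of power series. The factor of $\Gamma$ in $Q(M)$ is divisible by $xy$, so $Q$ is a continuous quadratic map from $\WW_+$ to itself.

We use the Cauchy--Lipschitz theorem for holomorphic equations in Banach spaces \cite[Chapter X]{Dieudonne}. It gives a holomorphic solution of \eqref{eq:M2} around any initial value with $M(0,0)\ne0$. The radius of existence is bounded below in terms of upper bounds on $\|M\|$ and $1/|M(0,0)|$. The formal solution being unique, our series $M$ converges in $\WW_+$ near $z=0$.

\subsection{Estimates in the disc of convergence}

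\begin{Lemma}\label{lem:est}
For $|z|<\rho$ and $j\ge1$, we have
\begin{enumerate}
\item $|D|\le1/\delta$ and $|A_j|\le\sqrt{j!}\,(2/\delta)^{(j+1)/2}$;
\item $1/|\tau|\le K\delta^{-3/4}$;
\item $|R_j|\le\sqrt{j!}\,(2/\delta)^{(j+1)/2}$ and $|R_1|\le K\delta^{-1/2}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $r=|z|$. All the inequalities between series used below are read off \eqref{eq:coeff}.

(1) We have $D^2\preceq D'$, so $(1/D)'\le-1$ on $(0,\rho)$. Since $1/D$ stays positive, $D(r)\le1/\delta$. Next, $A_j^2\preceq G_{jj}'$ and $G_{i+1,i+1}\preceq G_{ii}'$ for all $i$, so $A_j^2\preceq D^{(j)}$. Taylor's formula gives
\[
\frac{D^{(j)}(r)}{j!}\Big(\frac\delta2\Big)^j\le D\Big(r+\frac\delta2\Big)\le\frac2\delta .
\]

(2) We have $2DA_2\preceq A_2'$, so $A_2\tau^2$ is positive and nondecreasing on $(0,\rho)$. For $r\ge\rho/2$, it follows that $\tau(r)^{-2}\le KA_2(r)\le K\delta^{-3/2}$. Finally, $\tau$ decreases on $[0,\rho)$ and $|\tau(z)|\ge\tau(r)$.

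(3) The series $R$ is majorized coefficientwise by $\overline R=\exp\int_0^zV$, which satisfies $\overline R'=V\overline R$. For $A=\sum_pA_px^p$, the case $q=1$ of \eqref{eq:coeff} gives $2V+VA\preceq A'$. Thus $V\cdot(1+A/2)\preceq(1+A/2)'$, and $\overline R\preceq1+A/2$ by induction on the degree in $z$. The first bound now follows from (1). So does the second, because $R_1=-\int_0^z(2D+A_2)$.
\end{proof}

\begin{Proposition}\label{prop:bounded}
The function $M$ is holomorphic and bounded in $|z|<\rho$, with values in $\WW_+$. It has a radial limit $M(\zeta)$ at every point $\zeta$ of the circle $|\zeta|=\rho$. If $\tau(\zeta)\ne0$, then $D$ is holomorphic at $\zeta$.
\end{Proposition}

\begin{proof}
Let $\rho_0\le\rho$ be maximal such that $M$ is holomorphic in $|z|<\rho_0$. In this disc, $E(z;y):=M(z;0,y)$ equals $\tau(z)R(z;y)$, since the two agree coefficient by coefficient. Integrating \eqref{eq:M1} in $\WW$ along the segment $[0,z]$ gives
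\begin{equation}\label{eq:duhamel}
M(z)=e^{z\Omega}-\int_0^z\Gamma e^{(z-t)\Omega}R(t;x)E(t;y)\,dt .
\end{equation}
The coefficient of $x^0$ is a linear integral equation for $E$:
\[
E(z;y)=[x^0]e^{z\Omega}-\int_0^z\Big(\sum_{j\ge0}R_j(t)\,[x^{-j}]\,\Gamma e^{(z-t)\Omega}\Big)E(t;y)\,dt .
\]

Put $\eta=\rho-|t|$, so that $|z-t|\le\eta$. We have $\|\Gamma\|=16$ and $\|\Omega\|=15$, and the exponents of $x$ in $\Gamma\Omega^m$ are at least $-m-1$. For $j\ge1$, this gives
\[
\big\|[x^{-j}]\,\Gamma e^{(z-t)\Omega}\big\|\le16\sum_{m\ge j-1}\frac{(15\eta)^m}{m!}\le16e^{15\rho}\frac{(15\eta)^{j-1}}{(j-1)!}.
\]
By Lemma~\ref{lem:est}(3), the kernel of the integral equation has norm at most
\[
K\Big(1+\eta^{-1/2}+\sum_{j\ge2}\frac{\sqrt{j!}\;2^{(j+1)/2}\,15^{j-1}}{(j-1)!}\,\eta^{(j-3)/2}\Big)\le K\eta^{-1/2}.
\]
This bound is integrable up to $|t|=\rho$. By Gr\"onwall's lemma, $\|E\|\le K$.

Now $R=E/\tau$, so $\|R\|\le K\delta^{-3/4}$ by Lemma~\ref{lem:est}(2). Then \eqref{eq:duhamel} gives $\|M\|\le K$, and \eqref{eq:M2} gives $\|M'\|\le K\delta^{-3/4}$.

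If $\rho_0<\rho$, then $\|M\|$ and $1/|\tau|$ are both bounded in $|z|<\rho_0$. The local solutions of \eqref{eq:M2} extend $M$ to a larger disc, a contradiction. So $\rho_0=\rho$, and the bound on $M'$ yields the radial limits. If $\tau(\zeta)\ne0$, the same local argument extends $M$, and hence $D=-\tau'/\tau$, to a neighbourhood of $\zeta$.
\end{proof}

\subsection{The dominant singularity}\label{sec:sing}

\begin{Proposition}\label{prop:sqrt}
There is a function $h$, holomorphic near $0$, with $h(0)>0$ and
\[
\tau(z)=\sqrt{\rho-z}\;h\big(\sqrt{\rho-z}\big)
\]
for $z<\rho$ close to $\rho$. Consequently $D$ extends to a neighbourhood of $\rho$ slit along $[\rho,\infty)$, where
\begin{equation}\label{eq:sing}
D(z)=\frac1{2(\rho-z)}+O\big(|\rho-z|^{-1/2}\big).
\end{equation}
\end{Proposition}

\begin{proof}
By Pringsheim's theorem \cite[Theorem IV.6]{FS}, $D$ is singular at $\rho$. Proposition~\ref{prop:bounded} then forces $\tau(\rho)=0$.

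On $[0,\rho)$, we take $\theta=\int_0^zdt/\tau(t)$ as a new variable. By Lemma~\ref{lem:est}(2), it increases to a finite limit $\theta_*$. Equation \eqref{eq:M2} becomes
\begin{equation}\label{eq:theta}
\frac{dM}{d\theta}=Q(M),\qquad \frac{dz}{d\theta}=\tau .
\end{equation}
This system has no denominator, and $M$ has a limit at $\theta_*$. Hence $M$ and $z$ extend holomorphically in $\theta$ around $\theta_*$.

Write $M=\sum M_{ij}x^iy^j$ and $m=M_{10}=M_{01}$. The coefficients of $1$ and $x$ in \eqref{eq:theta} read
\begin{equation}\label{eq:tm}
\begin{aligned}
\frac{d\tau}{d\theta}&=M_{11}\,\tau-m\cdot m,\\
\frac{dm}{d\theta}&=(2M_{11}+M_{21})\,\tau-(2m+M_{20})\,m .
\end{aligned}
\end{equation}
We view this as a homogeneous linear system for $(\tau,m)$, with continuous coefficients on $[0,\theta_*]$. As $\tau=1$ at $\theta=0$, the vector $(\tau,m)$ never vanishes. Thus $m_*:=m(\theta_*)$ is a nonzero real number, and $\tau$ has a simple zero at $\theta_*$ with derivative $-m_*^2$. It follows that
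\[
\rho-z=\tfrac12m_*^2(\theta_*-\theta)^2\big(1+O(\theta_*-\theta)\big).
\]
So $\sqrt{\rho-z}$ is a local holomorphic coordinate at $\theta_*$, which gives the function $h$. Finally, \eqref{eq:sing} follows from $D=-\tau'/\tau$.
\end{proof}

The proof also characterizes the growth rate. Solve $dM/d\theta=Q(M)$ from $M=1$, and let $\theta_*$ be the first positive zero of $M(0,0)$. Then
\[
\gamma^{-1}=\int_0^{\theta_*}M(0,0)\,d\theta .
\]

\begin{Proposition}\label{prop:aperiodic}
The point $\rho$ is the only singularity of $D$ on the circle $|z|=\rho$.
\end{Proposition}

\begin{proof}
We first show that $d_{n+1}\ge d_n$. The recursive definition of $s$ shows that it commutes with deleting the smallest letter, a known fact (see \cite{Zhang}). Given $\pi\in\Sym_n$, the $n+1$ permutations obtained by inserting a new smallest letter in $\pi$ therefore have total fertility $(n+1)\varphi(\pi)$. By the Cauchy--Schwarz inequality, the squares of their fertilities add up to at least $(n+1)\varphi(\pi)^2$. Summing over $\pi$ proves the claim.

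Write $-\log\tau=\sum_{n\ge2}b_nz^n$, with $b_n=d_{n-1}/n$. For $\rho/2\le r<\rho$, we get $b_{n+1}r^{n+1}\ge\frac\rho4b_nr^n$. Let $0<\alpha<2\pi$. For every $n$,
\[
(1-\cos n\alpha)+(1-\cos(n+1)\alpha)\ge2-2|\cos(\alpha/2)|>0 .
\]
Grouping consecutive terms, we obtain
\[
\log\frac{|\tau(re^{i\alpha})|}{\tau(r)}=\sum_nb_nr^n(1-\cos n\alpha)\ge\frac\rho4\big(1-|\cos(\alpha/2)|\big)\log\frac1{\tau(r)} .
\]
The right-hand side tends to infinity as $r\to\rho$. By Proposition~\ref{prop:sqrt}, so does $|\tau(re^{i\alpha})|^2/(\rho-r)$.

On the other hand, \eqref{eq:M2} gives $(\tau^2)'=2(\tau M_{11}-M_{10}^2)$, which is bounded in the disc. If $\tau(\rho e^{i\alpha})$ were zero, the quotient above would be bounded. Hence $\tau(\rho e^{i\alpha})\ne0$, and Proposition~\ref{prop:bounded} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:sqrt} and \ref{prop:aperiodic}, the expansion \eqref{eq:sing} holds in a $\Delta$-domain at $\rho$. In such a domain, an error term $O(|\rho-z|^{-1/2})$ contributes $O(\rho^{-n}n^{-1/2})$ to the $n$-th coefficient \cite[Theorem VI.3]{FS}. Hence
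\[
d_n=\tfrac12\rho^{-n-1}+O(\rho^{-n}n^{-1/2}).
\]
Propositions~\ref{prop:upper} and \ref{prop:lower} give $1.9<\gamma\le2$.

It remains to exclude $\rho=1/2$, so assume this equality. Take $a$, $u$ and $\widehat\Phi$ as in Proposition~\ref{prop:upper}, and put $W=\widehat\Phi-\Phi\succeq0$. Let $z$ increase to $\rho$ along the real axis. By \eqref{eq:sing}, $W_{11}=a-D=O(\delta^{-1/2})$, so $\tau W_{11}$ is bounded.

Subtract \eqref{eq:main} from \eqref{eq:hat}. The coefficients of $xy$ in $\Lambda_x\Lambda_y\Phi$ and in $\Lambda_x\Lambda_y\widehat\Phi+uxy$ are $D'$ and $a'$. Keeping only some of the nonnegative terms, we get
\[
W_{11}'\ge u+W_{22},\qquad W_{22}'\ge W_{33}+aa'-DD',\qquad W_{33}'\ge D'W_{22}.
\]
Since $a\geq D$, the second inequality integrates to $W_{22}\ge DW_{11}+\int_0^zW_{33}$. The first one then gives
\begin{equation}\label{eq:strict}
(\tau W_{11})'\ge\tau u+\tau\int_0^zW_{33}.
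\end{equation}
In particular, $\tau W_{11}$ is positive and increasing. Recall that $\tau$ is of order $\delta^{1/2}$, that $D$ is of order $\delta^{-1}$, and that $D'\ge D^2$. Near $\rho$, we obtain in turn
\[
W_{11}\ge K\delta^{-1/2},\qquad W_{22}\ge K\delta^{-3/2},\qquad W_{33}\ge K\delta^{-5/2}.
\]
Now \eqref{eq:strict} gives $(\tau W_{11})'\ge K/\delta$. Thus $\tau W_{11}$ is unbounded, a contradiction.
\end{proof}

\appendix
\section{First values}\label{app}

The table gives the nonzero numbers $n!\,[z^n]G_{pq}$ with $p\ge q$ and $n\le4$, obtained from \eqref{eq:coeff} and \eqref{eq:G}.
\[
\begin{array}{c|cccccc}
n & G_{11}&G_{21}&G_{31}&G_{22}&G_{41}&G_{32}\\ \hline
1&1&&&&&\\
2&4&2&&&&\\
3&26&22&6&8&&\\
4&224&250&124&156&24&34
\end{array}
\]
Continuing the first column, the numbers $n!\,d_n$ of collisions for $n\le8$ are
\[
1,\ 4,\ 26,\ 224,\ 2356,\ 29064,\ 411172,\ 6573624 .
\]
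These values are not used in the proofs.

\end{document}
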